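\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Conjecture,sibling=theorem]{conjecture}
\newcommand{\flipSeq}{\mathcal{S}}

\title{Short Proofs on Parking and Reparking in Flip Sequences\\ Between Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{flip} exchanges one edge of a plane spanning tree so that another plane spanning tree results. For points in convex position, the \emph{parking conjecture} predicted that some shortest flip sequence keeps all its auxiliary edges on the convex hull, and the \emph{reparking conjecture} that some shortest flip sequence moves no edge more than twice. Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber refuted both with the help of a computer search. They showed that parking on the hull can cost $k$ extra flips on $10k+2$ points, and that an edge may have to move three times on $22$ points and four times on $32$ points.

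We derive these results, with the same numbers, from one short lemma about a twelve-gon. No flip sequences are enumerated. The proof shows, for every $m$, that an edge may have to move $m+1$ times on $10m+2$ points, which confirms a conjecture of the same authors. We also give a short proof of their final flip property.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In a reconfiguration problem, one object is to be turned into another by a series of small changes. An upper bound on the number of changes needs only one good sequence, while a lower bound has to account for all sequences. It therefore helps to know that shortest sequences have a special form. For triangulations of a convex polygon, for example, a diagonal common to the start and the target never has to be touched~\cite{STT}.

Here the objects are plane spanning trees on $n$ points in convex position, and a change, called a \emph{flip}, exchanges one edge for another. The largest distance between two such trees was long known only to lie between $\lfloor 3n/2\rfloor-5$~\cite{HHMMN} and $2n-4$~\cite{AF}. It is now known to lie between $(11/7-o(1))n$~\cite{BDKUV} and $5n/3-3$~\cite{BKUV}.

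The sequences behind the latter upper bound move an edge to its destination either directly or by way of one stop on the convex hull. An edge that is used on the way from an initial tree $T_I$ to a target tree $T_F$, but belongs to neither, is a \emph{parking edge}. Two conjectures asserted that parking can always be kept this simple.

\begin{conjecture}[Parking edge conjecture~\cite{ABB}]\label{conj:parking}
Any two plane spanning trees on a convex point set are joined by a shortest flip sequence whose parking edges are all convex hull edges.
\end{conjecture}

\begin{conjecture}[Reparking conjecture, formulated in~\cite{ADKRV}]\label{conj:reparking}
Any two plane spanning trees on a convex point set are joined by a shortest flip sequence that never flips a parking edge to another parking edge, and that moves each edge at most twice.
\end{conjecture}

Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber~\cite{ADKRV} disproved both. For Conjecture~\ref{conj:parking}, they explore the flip sequences of an instance on twelve points, with one case written out and all cases checked by a program. They then glue copies of the instance and use a normalization result from~\cite{ABB} to add up the losses. For Conjecture~\ref{conj:reparking}, they verify two instances by program alone; the smaller one already involves $5086$ trees.

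\subsection{Our contributions}

We give short, self-contained proofs of the two counterexample theorems of~\cite{ADKRV} and of its main positive result. The positive result~\cite[Theorem~4]{ADKRV} is independent of the other two. Its original proof combines a minimal counterexample, a normalization, and a reordering of flips. Ours takes maximum spanning trees for one choice of weights.

\begin{restatable}[Final flip property]{theorem}{thmFinal}\label{thm:final}
Any two plane spanning trees are joined by a shortest flip sequence in which, for every flip that is not final, the removed edge is crossed by an edge of a subsequent tree.
\end{restatable}

The next theorem refutes Conjecture~\ref{conj:parking} with the bounds of~\cite[Theorem~6]{ADKRV}.

\begin{restatable}{theorem}{thmParking}\label{thm:parking}
For every $k\ge1$ there are two plane spanning trees on $10k+2$ points in convex position whose flip distance is at most $8k$, while $9k$ flips are needed if all parking edges are convex hull edges.
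\end{restatable}

The last theorem refutes Conjecture~\ref{conj:reparking}. Its cases $m=2$ and $m=3$ give~\cite[Theorem~7]{ADKRV}. The general case proves the conjecture at the end of~\cite{ADKRV} that the number of times an edge has to move is unbounded.

\begin{restatable}{theorem}{thmReparking}\label{thm:reparking}
For every $m\ge1$ there are plane spanning trees $T_I$ and $T_F$ on $10m+2$ points in convex position, and an edge $p_0\in T_I$, such that $d(T_I,T_F)=7m+1$ and the trace of $p_0$ has length $m+1$ in every shortest flip sequence.
\end{restatable}

To prove Theorems~\ref{thm:parking} and~\ref{thm:reparking}, we contract arcs of the point set until only twelve points remain. We then inspect just two trees of the flip sequence: the first that lacks one of three particular initial edges, and the last that lacks one of three particular target edges. In each of them, connectivity forces a parking edge in a known place (Lemma~\ref{lem:key}). The rest is counting.

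\paragraph*{Outline.}
Section~\ref{sec:related} discusses related work and Section~\ref{sec:preliminaries} fixes notation. Theorem~\ref{thm:final} is proved in Section~\ref{sec:positive}, and Theorems~\ref{thm:parking} and~\ref{thm:reparking} in Section~\ref{sec:counterexamples}. We do not revisit the results of~\cite{ADKRV} on compatible flips.

\subsection{Further related work}\label{sec:related}

Our instances are modelled on those of~\cite{ADKRV}. The twelve-point gadget reproduces the crossings and the eight-flip sequence described there, and the idea of gluing copies along common edges is theirs. The trees of Theorem~\ref{thm:reparking} continue the pattern of their example on $22$ points, in which one moving diagonal alternates with rounds of six flips. What we add is the lower-bound argument and its extension to all $m$.

The same authors later disproved the \emph{happy edge conjecture}, according to which edges of $T_I\cap T_F$ never need to be flipped~\cite{Happy}. Their convex counterexample has $30$ points and a direct combinatorial proof. Since Conjecture~\ref{conj:parking} implies the happy edge conjecture~\cite{ABB}, this refutes it once more, although the theorems of~\cite{Happy} give neither the bounds of Theorem~\ref{thm:parking} nor a bound on traces. Their argument for points in general position is the closest to ours: it considers the first removal of one of two blocking edges, and it uses that a parking edge has only two endpoints. For \emph{compatible} flips, where the exchanged edges may not cross, the parking and reparking properties do hold on convex point sets~\cite{ADV,ADKRV}.

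Contracting parts of the boundary to bound flip distances is familiar from triangulations, notably from Pournin's work~\cite{Pournin}. Weighting edges by their time of deletion, as we do in Section~\ref{sec:positive}, is a folklore device in offline dynamic connectivity. The normalization in~\cite{ABB,ADKRV} applies the same rule to a single cycle.

\section{Preliminaries}\label{sec:preliminaries}

Let $P$ be a finite set of points in convex position. Two edges on $P$ \emph{cross} if their four endpoints are distinct and alternate around the hull, so only the cyclic order of $P$ matters. A graph is \emph{plane} if no two of its edges cross. An \emph{arc} is a nonempty set of consecutive points, and a \emph{convex hull edge} joins two consecutive points.

\paragraph*{Flip.}
If $T$ and $T-e+f$ are distinct plane spanning trees, passing from the first to the second is the \emph{flip} $e\to f$. A \emph{flip sequence} $\flipSeq$ of length $\ell$ is a list $T_I=T_0,T_1,\dots,T_\ell=T_F$ of trees, each obtained from its predecessor by a flip. The least possible length is the \emph{flip distance} $d(T_I,T_F)$. The \emph{parking edges} of $\flipSeq$ are the edges that lie in some $T_t$ but not in $T_I\cup T_F$. As each flip inserts one edge,
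\begin{equation}\label{eq:count}
\ell\;\ge\;|T_F\setminus T_I|+\#\{\text{parking edges of }\flipSeq\},
\end{equation}
and in case of equality no edge is inserted twice.

\paragraph*{Trace.}
Put a token on every edge of $T_I$, and let a flip $e\to f$ carry the token from $e$ to $f$. The \emph{trace} of an edge of $T_I$ lists the positions of its token, and the \emph{length} of the trace is the number of moves. A flip is \emph{final} if its token does not move again.

\section{A positive result on structural properties}\label{sec:positive}

We use two textbook facts about the maximum spanning tree of a connected multigraph with distinct edge weights. It never contains the lightest edge of a cycle. When an edge is added to the multigraph, the tree is updated by adding that edge and deleting the lightest edge of the resulting cycle.

\thmFinal*

\begin{proof}
Let $T_0,\dots,T_\ell$ be a shortest flip sequence. Regard the edge $f_t$ inserted by the $t$-th flip as a new edge, even if the same segment was used before, and let $G_t$ be the multigraph $T_0+f_1+\dots+f_t$. Call an edge of $G_\ell$ \emph{threatened} if it is crossed by an edge inserted later, \emph{lasting} if it belongs to $T_\ell$, and \emph{safe} otherwise. No lasting edge is threatened. Choose distinct weights with
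\[
\text{threatened}\;<\;\text{safe}\;<\;\text{lasting},
\]
such that of two threatened edges the one removed later is heavier, and of two safe edges the older one is heavier. Break the remaining ties arbitrarily. Let $M_t$ be the maximum spanning tree of $G_t$. Then $M_0=T_0$ and $M_\ell=T_\ell$.

A threatened edge $e\in G_t\setminus T_t$ is lighter than all edges of $T_t$. It is thus the lightest edge of the cycle in $T_t+e$, and $e\notin M_t$. In particular,
\begin{equation}\label{eq:gone}
\text{if $e$ is crossed by a younger edge $f_s$, then $e\notin M_t$ for all $t\ge s$.}
\end{equation}
So every $M_t$ is plane. Consecutive trees $M_{t-1}$ and $M_t$ differ by at most one exchange. Since $\ell$ is minimal, each step is a genuine flip $e\to f_t$, where $e$ is lighter than $f_t$.

If $e$ is threatened, then by~\eqref{eq:gone} it is crossed by some $f_s\in M_s$ with $s\ge t$. Otherwise $f_t$, being both heavier and younger than $e$, is lasting. It then lies in all of $M_t,\dots,M_\ell$, so the flip is final.
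\end{proof}

\section{Counterexamples for general flips}\label{sec:counterexamples}

\paragraph*{The gadget.}
Let $Q$ be a convex twelve-gon with vertices
\[
x,\ 1,\ 2,\ 3,\ 4,\ 5,\ y,\ \bar1,\ \bar2,\ \bar3,\ \bar4,\ \bar5
\]
in this order. We refer to edges on $Q$, including its sides, as \emph{chords}. The \emph{black}, \emph{red}, and \emph{blue} chords are, respectively,
\begin{align*}
H&=\{12,\ 45,\ \bar1\bar2,\ \bar4\bar5\},\\
R&=\{1\bar1,\ y1,\ y3,\ y4,\ x\bar1,\ x\bar3,\ x\bar4\},\\
B&=\{5\bar5,\ x2,\ x3,\ x5,\ y\bar2,\ y\bar3,\ y\bar5\}.
\end{align*}
All other chords are \emph{green}. The plane spanning trees $H\cup R$ and $H\cup B$, shown in Figure~\ref{fig:gadget}, are joined by the eight flips
\begin{equation}\label{eq:eight}
1\bar1\to xy,\quad
y1\to x2,\ \ y3\to x3,\ \ y4\to x5,\quad
x\bar1\to y\bar2,\ \ x\bar3\to y\bar3,\ \ x\bar4\to y\bar5,\quad
xy\to5\bar5.
\end{equation}
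The gadget has two symmetries. The \emph{half-turn} ($x\leftrightarrow y$, $i\leftrightarrow\bar\imath$) preserves all colours. The \emph{reflection} in the line through $3$ and $\bar3$ exchanges red and blue.

\begin{figure}[htb]
\centering
\newcommand{\gadget}[2]{%
\begin{tikzpicture}
\foreach \i in {0,...,11} \coordinate (v\i) at ({180-30*\i}:1.8);
\draw[gray!40] (0,0) circle (1.8);
\draw[green!55!black,dashed,thick] (v0)--(v6);
\foreach \a/\b in {1/2,4/5,7/8,10/11} \draw[very thick] (v\a)--(v\b);
\foreach \a/\b in {#2} \draw[#1,thick] (v\a)--(v\b);
\foreach \i/\t in {0/x,1/1,2/2,3/3,4/4,5/5,6/y,7/{\bar1},8/{\bar2},9/{\bar3},10/{\bar4},11/{\bar5}}
 {\fill (v\i) circle (1.6pt); \node at ({180-30*\i}:2.12) {$\t$};}
\end{tikzpicture}}
\gadget{red}{1/7,6/1,6/3,6/4,0/7,0/9,0/10}\hspace{1.5cm}
\gadget{blue}{5/11,0/2,0/3,0/5,6/8,6/9,6/11}
\caption{The trees $H\cup R$ and $H\cup B$. The dashed chord $xy$ belongs to neither.}
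\label{fig:gadget}
\end{figure}

\paragraph*{Projections.}
Partition $P$ into twelve arcs, and let $\pi$ map them in cyclic order to the vertices of $Q$. For a plane spanning tree $T$, let $\pi(T)$ be the set of chords that are images of its edges; edges within an arc vanish. The graph $\pi(T)$ is connected. It is also plane, because edges with crossing images cross. A flip in $T$ removes at most one chord from $\pi(T)$.

We call $\pi$ a \emph{projection} of $(T_I,T_F)$ if $\pi(T_I)=H\cup R$ and $\pi(T_F)=H\cup B$. Fix such a projection and any flip sequence $T_I=T_0,\dots,T_\ell=T_F$. An edge of $T_t$ whose image is green is then a parking edge. Call $1\bar1$, $y1$, and $x\bar1$ the \emph{guards}, and let $\alpha\ge1$ be the first index for which $\pi(T_\alpha)$ lacks a guard.

\begin{lemma}\label{lem:key}
Up to the half-turn, $\pi(T_\alpha)$ contains either $xy$ or a green chord $uv$ with
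\[
u\in\{1,2,\bar1\},\qquad v\in\{3,4,5,y\}.
\]
If $v\in\{4,5\}$, then at least two of the vertices $3,4,y$ are ends of green chords of $\pi(T_\alpha)$.
\end{lemma}

\begin{proof}
Exactly one guard is missing. Every blue chord crosses at least two guards, so no blue chord is present.

Suppose that $1\bar1$ is missing. Some chord leaves the set $\{1,2,3,4,5,y\}$. It crosses neither $y1$ nor $x\bar1$, so it joins $\{1,y\}$ to $\{\bar1,x\}$. It is therefore $xy$, or $\bar1y$, or the half-turn image $1x$ of $\bar1y$.

Otherwise we may assume, by the half-turn, that $y1$ is missing. Some chord $uv$ joins a vertex $v\in\{3,4,5,y\}$ to a vertex $u$ outside this set. It does not cross $1\bar1$, so $u\in\{1,2,\bar1\}$. All such chords other than $y1$ are green. Now let $v\in\{4,5\}$. Then $uv$ crosses $y3$, so only green chords can attach the vertex $3$. If $v=4$, then $4$ is the second vertex we need. If $v=5$, then $uv$ also crosses $y4$, so only green chords can attach $y$.
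\end{proof}

We call the chord found in Lemma~\ref{lem:key} the \emph{opening chord}. Let $\omega$ be the last index for which $\pi(T_\omega)$ lacks one of $5\bar5$, $x5$, and $y\bar5$. Reversing the sequence and reflecting the gadget, we obtain a \emph{closing chord} in $\pi(T_\omega)$. Up to the half-turn, it is either $xy$ or a green chord $u'v'$ with
\[
u'\in\{5,4,\bar5\},\qquad v'\in\{3,2,1,x\},
\]
and if $v'\in\{2,1\}$, then at least two of the vertices $3,2,x$ are ends of green chords of $\pi(T_\omega)$.

\subsection{The parking edge property}\label{sec:parking}

The diagonal $xy$ can be both the opening and the closing chord, but no side of $Q$ can. This is why parking on the hull costs an extra flip.

\thmParking*

\begin{proof}
Start with a copy $Q_1$ of $Q$. Given $Q_i$, insert ten new points between its vertices $4$ and $5$. Together with these two vertices they form a copy $Q_{i+1}$, which we label so that its side $12$ is the side $45$ of $Q_i$. The copies $Q_1,\dots,Q_k$ tile a convex polygon with $10k+2$ vertices. Let $T_I$ consist of all their black and red edges, and $T_F$ of all their black and blue edges. These are plane spanning trees. Since~\eqref{eq:eight} keeps the black edges, we can run it in one copy after another, for a total of $8k$ flips.

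For each $i$ we obtain a projection $\pi_i$ by keeping the points of $Q_i$, sending the other points of earlier copies to $1$, and sending the other points of later copies to $5$. Consider a flip sequence whose parking edges are all convex hull edges. Its opening and closing chords under $\pi_i$ are then sides of $Q$. By Lemma~\ref{lem:key} and its reflection, they lie in the sets
\[
\{23,\ y\bar1,\ \bar2\bar3,\ x1\}
\qquad\text{and}\qquad
\{34,\ x\bar5,\ \bar3\bar4,\ y5\},
\]
respectively, and these sets are disjoint. The only convex hull edge mapped to one of these sides is the corresponding side of $Q_i$, which belongs to no other copy. Hence there are at least $2k$ parking edges, and~\eqref{eq:count} gives $\ell\ge7k+2k$.
\end{proof}

The bound $9k$ is attained: in~\eqref{eq:eight}, park at $y\bar1$ instead of $xy$, and flip $y\bar1\to y5$ halfway through.

\subsection{The reparking property}\label{sec:reparking}

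Parking edges may now be long and appear in many projections, so we count their endpoints instead. Call the eight vertices of $Q$ other than $1,5,\bar1,\bar5$ \emph{private}. Given a flip sequence, the \emph{load} of a projection $\pi$ is the number of pairs $(p,z)$ in which $p$ is a parking edge, $z$ is an endpoint of $p$, and $\pi(z)$ is private. A chord \emph{occurs} if it lies in some $\pi(T_t)$. Distinct green chords come from distinct parking edges, so each private end of each green chord that occurs adds at least one to the load.

\begin{lemma}\label{lem:load}
Every projection has load at least $2$. If neither $xy$ nor a green chord ending at $1$ or $\bar1$ occurs, then the load is at least $3$.
\end{lemma}

\begin{proof}
The chord $xy$ has two private ends, so assume that it does not occur. Let $uv$ and $u'v'$ be the opening and closing chords, each written up to the half-turn as above. If $v\in\{3,y\}$, these chords are distinct, because only the closing chord has an end in $\{4,5,\bar4,\bar5\}$.

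If $v\in\{4,5\}$ or $v'\in\{2,1\}$, then two private vertices are ends of green chords. Otherwise the two chords are distinct and have the private ends $v$ and $v'$. This proves the first claim.

For the second claim, we have $u=2$ and $v'\ne1$, so $u$ and $v'$ are private. If $v\in\{4,5\}$, count $u$ and two of $3,4,y$. Otherwise count both ends of $uv$ and the end $v'$ of $u'v'$.
\end{proof}

\paragraph*{Construction.}
Let $P$ consist of the $10m+2$ points
\[
x_m,\dots,x_1,\quad c_0,\dots,c_{4m},\quad y_m,\dots,y_1,\quad \bar c_0,\dots,\bar c_{4m}
\]
in this cyclic order. For $1\le j\le m$, \emph{block} $j$ is the copy of $Q$ on
\[
x_j,\quad c_{4j-4},\dots,c_{4j},\quad y_j,\quad \bar c_{4j-4},\dots,\bar c_{4j}.
\]
Its black, red, and blue edges are those of $Q$, except that we omit $1\bar1$ and $5\bar5$. Different blocks have disjoint sets of private points. Put
\[
p_0=c_0\bar c_0,\qquad p_j=x_jy_j\quad(1\le j\le m),\qquad p_{m+1}=c_{4m}\bar c_{4m}.
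\]
Let $T_I$ consist of $p_0$ and the black and red edges of all blocks, and let $T_F$ consist of $p_{m+1}$ and the black and blue edges of all blocks; see Figure~\ref{fig:chain}. Then $|T_F\setminus T_I|=6m+1$.

\begin{figure}[htb]
\centering
\newcommand{\chain}[2]{%
\begin{tikzpicture}
\foreach \i in {0,...,21} \coordinate (v\i) at ({188.18-16.3636*\i}:2.5);
\draw[gray!40] (0,0) circle (2.5);
\draw[green!55!black,dashed,thick] (v0)--(v11) (v1)--(v12);
\foreach \a/\b in {2/3,5/6,6/7,9/10,13/14,16/17,17/18,20/21} \draw[very thick] (v\a)--(v\b);
\foreach \a/\b in {#2} \draw[#1,thick] (v\a)--(v\b);
\foreach \i in {0,...,21} \fill (v\i) circle (1.5pt);
\foreach \i/\t in {0/{x_2},1/{x_1},11/{y_2},12/{y_1}} \node at ({188.18-16.3636*\i}:2.85) {\small$\t$};
\foreach \i in {0,...,8}
 {\node at ({188.18-16.3636*(\i+2)}:2.85) {\small$c_{\i}$};
  \node at ({188.18-16.3636*(\i+13)}:2.85) {\small$\bar c_{\i}$};}
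\end{tikzpicture}}
\chain{red}{2/13,12/2,12/4,12/5,11/6,11/8,11/9,1/13,1/15,1/16,0/17,0/19,0/20}\hspace{0.8cm}
\chain{blue}{10/21,1/3,1/4,1/6,0/7,0/8,0/10,12/14,12/15,12/17,11/18,11/19,11/21}
\caption{The trees $T_I$ and $T_F$ for $m=2$. The parking edges $p_1$ and $p_2$ are dashed.}
\label{fig:chain}
\end{figure}

Let $\pi_j$ map the eight private points of block $j$ to their labels in $Q$, and the four remaining arcs as follows:
\begin{align*}
\{x_{j-1},\dots,x_1,c_0,\dots,c_{4j-4}\}&\mapsto1,&
\{c_{4j},\dots,c_{4m},y_m,\dots,y_{j+1}\}&\mapsto5,\\
\{y_{j-1},\dots,y_1,\bar c_0,\dots,\bar c_{4j-4}\}&\mapsto\bar1,&
\{\bar c_{4j},\dots,\bar c_{4m},x_m,\dots,x_{j+1}\}&\mapsto\bar5.
\end{align*}
Under $\pi_j$,
\begin{itemize}
\item the red edges of earlier blocks and the edges $p_0,\dots,p_{j-1}$ are mapped to $1\bar1$;
\item the blue edges of later blocks and the edges $p_{j+1},\dots,p_{m+1}$ are mapped to $5\bar5$;
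\item all remaining black, red, and blue edges of other blocks vanish.
\end{itemize}
Thus $\pi_j(T_I)=H\cup R$ and $\pi_j(T_F)=H\cup B$. Moreover, $p_j$ is the only edge on $P$ mapped to $xy$.

\thmReparking*

\begin{proof}
We first give a sequence of length $7m+1$. We then determine the parking edges of any shortest sequence, and finally the flips that insert and remove them.

\smallskip
\emph{A sequence of length $7m+1$.}
Let $F_j$ consist of the black and blue edges of the blocks before $j$ and the black and red edges of the blocks after $j$. On each of the four arcs above, $F_j$ is a plane spanning tree, made of nested fans linked by black edges. Block $j$ meets each of these arcs in a single point, which is an end of the arc. Adding $F_j$ to any plane spanning tree of block $j$ therefore gives a plane spanning tree of $P$. For $j=1$ and $j=m$ this includes $T_I$ and $T_F$.

Flip $p_0\to p_1$. Then, for $j=1,\dots,m$, perform the six middle flips of~\eqref{eq:eight} in block $j$, followed by $p_j\to p_{j+1}$. Every graph on the way is some $F_j$ together with one of the trees of~\eqref{eq:eight} on block $j$. So this is a flip sequence from $T_I$ to $T_F$, and it has length $7m+1$.

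\smallskip
\emph{The parking edges are $p_1,\dots,p_m$.}
Fix a shortest flip sequence. By~\eqref{eq:count} it has at most $m$ parking edges, so the loads of $\pi_1,\dots,\pi_m$ sum to at most $2m$. By Lemma~\ref{lem:load}, equality holds throughout. That is, there are exactly $m$ parking edges, all their endpoints are private points of blocks, and every load is $2$. The sequence has length $7m+1$ and inserts no edge twice.

Suppose inductively that $p_1,\dots,p_{j-1}$ are parking edges. They exhaust the loads of $\pi_1,\dots,\pi_{j-1}$. All private points in the arcs $\pi_j^{-1}(1)$ and $\pi_j^{-1}(\bar1)$ belong to blocks before $j$, so no other parking edge ends in these arcs. The edges $p_1,\dots,p_{j-1}$ themselves are mapped to the red chord $1\bar1$. Hence no green chord ending at $1$ or $\bar1$ occurs under $\pi_j$. As the load is $2$, Lemma~\ref{lem:load} shows that $xy$ occurs. So $p_j$ is a parking edge too.

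\smallskip
\emph{The parking edges lie on one trace.}
Let $\alpha_j$ and $\omega_j$ be the indices $\alpha$ and $\omega$ for $\pi_j$. The only green chord that occurs under $\pi_j$ is $xy$, so it is both the opening and the closing chord. It crosses $1\bar1$, which is present before time $\alpha_j$, and $5\bar5$, which is present after time $\omega_j$. Since $p_j$ is inserted only once,
\[
p_j\in T_t\iff\alpha_j\le t\le\omega_j.
\]

Let $j<m$. Up to and including time $\omega_j$, the graph $\pi_j(T_t)$ contains $1\bar1$ or $xy$. Both cross $5\bar5=\pi_j(p_{j+1})$, so $\alpha_{j+1}>\omega_j$. On the other hand, $T_{\omega_j+1}$ has an edge that $\pi_j$ maps to $5\bar5$. This is a blue edge of a later block or one of $p_{j+1},\dots,p_{m+1}$. Its image under $\pi_{j+1}$ is a blue chord or $xy$, and hence crosses the guard $1\bar1$. So $\alpha_{j+1}\le\omega_j+1$. Thus the flip that removes $p_j$ is the one that inserts $p_{j+1}$.

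Finally, $p_0$ is the only edge that $\pi_1$ maps to $1\bar1$. It is therefore present until $p_1$ is inserted, and since the two cross, that flip is $p_0\to p_1$. Symmetrically, $p_m$ is flipped to $p_{m+1}$, which then stays. The trace of $p_0$ is $(p_0,p_1,\dots,p_{m+1})$.
\end{proof}

\section{Conclusions and future work}

The failure of both conjectures, with the bounds of~\cite{ADKRV}, can be read off from two trees per projection. Two questions remain.
\begin{itemize}
\item Theorem~\ref{thm:reparking} forces a trace of length about $n/10$ on $n$ points. The order of growth is optimal, because flip distances are linear in $n$. What is the best constant?
\item Can parking on the hull cost substantially more than the $(n-2)/10$ extra flips of Theorem~\ref{thm:parking}?
\end{itemize}

\end{document}
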